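# When does a growth gradient affect surface wrinkling in tubular tissues? Uniform bounds for arbitrary growth profiles

Claude

*Autonomous unpublished manuscript*

## Abstract

Computations for two linear growth profiles have suggested that a growth gradient hardly affects the wrinkling of a confined bilayered tube. We determine when this is true for arbitrary isotropic radial growth. For a thin stiff inner layer, we prove an explicit wrinkling criterion that needs no smoothness of the growth field, with an error bound uniform in the thickness and the modulus ratio. Any two profiles with bounded gradient give wrinkle numbers that differ by at most one, however many wrinkles there are. The amount of growth at onset, in contrast, depends on the profile at leading order. For arbitrary modulus ratio, we give a condition under which the thin-layer limit is independent of the profile. We also show that every tube admits a smooth monotone profile that makes the wrinkle number arbitrarily large. Finally, in the regime of finitely many wrinkles, we determine the post-buckled states of globally least energy and show that the gradient does not change them.

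**Keywords:** Surface instability; Graded growth; Non-linear elasticity; Surface impedance; Post-buckling

## 1. Introduction

The linings of the esophagus, the intestine and the airways fold because they grow inside a stiffer wall. The multiplicative theory of growth [1,2] treats this as a bifurcation problem in finite elasticity. For tubes whose layers grow homogeneously, thresholds were computed in [3,4]. Jin, Liu and Cai obtained WKB scaling laws and an amplitude equation [5,6].

Real growth varies through the wall. Liu, Liu and Cai [7] compared homogeneous growth numerically with two linear profiles. They found nearly equal critical radii and wavenumbers and similar post-buckling patterns, and concluded that homogeneous growth is a good approximation. A later WKB study of graded substrates relies on this conclusion [8]. Shen et al. [9] expanded the threshold of a flat bilayer with a different constant growth in each layer. The growth ratio drops out at leading order, although rapid substrate growth changes the mode. Deng et al. [10] gave a weakly nonlinear analysis for a graded modulus. We know of no earlier bound on the influence of a general growth profile.

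This paper supplies such bounds. Write $h$ for the relative thickness of the inner layer and $\beta$ for the modulus ratio. When $h$ and $1/\beta$ are small, with no relation between them, a bounded gradient changes the critical interface pressure by a fraction $O(h^2+h\beta^{-1/3})$ and the number of wrinkles by at most one.

The leading-order pressure has the familiar form for a ring in an elastic medium [11,12], and it reduces to the classical film law [13] for many wrinkles. What is new is its proof from finite elasticity for arbitrary growth, and the much finer comparison between profiles.

Section 2 derives an exact energy identity. Section 3 proves the main estimates (Theorems 1 and 2). Section 4 treats general modulus ratios and steep gradients (Theorems 3 and 4). Section 5 treats post-buckling (Theorem 5), and Section 6 concludes.

## 2. Theoretical model

We use the model of [7]. A tube in plane strain has initial radii $A<B<C$. It is free at $R=A$, bonded at $R=B$ and fixed at $R=C$. Both layers are incompressible and neo-Hookean. The scaled shear modulus is $\mu=\beta$ in the inner layer (the film) and $\mu=1$ in the outer layer (the substrate). Subscripts $f$ and $s$ restrict integrals to these layers.

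The growth tensor is $g(R)\mathbf I$, with $g\ge1$ bounded and measurable. In the axisymmetric basic state, $A$ and $B$ move to $a$ and $b$, and

$$
r^2=R^2-2\int_R^C(g^2-1)\rho\,d\rho,\qquad x:=\frac{g^2R^2}{r^2}\ge1. \tag{2.1}
$$

The elastic hoop stretch is $x^{-1/2}$. Put

$$
T=\ln\frac RB,\qquad t=\ln\frac rb,\qquad h=\ln\frac BA,\qquad \ell=\ln\frac CB .
$$

Then $dt=x\,dT$. Let $\langle\cdot\rangle$ denote the average over $-h<T<0$, and define

$$
P=\langle x^2-1\rangle . \tag{2.2}
$$

Radial equilibrium shows that $\beta hP$ is the pressure on the interface.

Superpose an $H^1$ deformation $\mathbf y=r\mathbf e_r+\mathbf u$, with $\det\nabla\mathbf y=1$ and $\mathbf u=\mathbf 0$ at $r=C$. Its energy density is

$$
\frac\mu2\Big(x|\mathbf y_{,r}|^2+\frac{|\mathbf y_{,\theta}|^2}{xr^2}-2\Big).
$$

The energy $\mathcal E$ relative to the basic state is therefore given exactly by

$$
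2\mathcal E=\iint\mu xD\,r\,dr\,d\theta-\int\mu(x-x^{-1})\,\mathcal I\,dt, \tag{2.3}
$$

where

$$
D=|\nabla\mathbf y|^2-2,\qquad 
\mathcal I=\oint(|\mathbf y_{,\theta}|^2-r^2)\,d\theta=\oint(|\mathbf u_{,\theta}|^2-\mathbf u\times\mathbf u_{,\theta})\,d\theta .
$$

The last equality uses the conservation of enclosed area, $\oint\mathbf y\times\mathbf y_{,\theta}\,d\theta=2\pi r^2$. In terms of the components $u_{ij}$ of $\nabla\mathbf u$, we have $D=(u_{11}-u_{22})^2+(u_{12}+u_{21})^2$.

Let a dot denote $d/dt$ and set $N=n^2-1$. A divergence-free increment with $n$ waves has the form

$$
\mathbf u=U\cos n\theta\,\mathbf e_r-n^{-1}(U+\dot U)\sin n\theta\,\mathbf e_\theta .
$$

For this increment the quadratic part of (2.3) is $\pi Q_n$, where

$$
Q_n=\int\mu\left\{x\Big[4\dot U^2+\frac{(\ddot U+NU)^2}{n^2}\Big]-(x-x^{-1})(\dot U^2+NU^2)\right\}dt. \tag{2.4}
$$

Here $U\in H^2$ and $U=\dot U=0$ at the wall. Torsional increments and the mode $n=1$ always have positive energy, so we take $n\ge2$.

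A state is *stable* if every $Q_n$ is positive definite, and *unstable* if some $Q_n$ takes a negative value. It is *critical* if all $Q_n\ge0$ and some $Q_{n_{cr}}$ has a nonzero null vector. As in [7], these notions concern incremental bifurcation and do not include creasing [14].

With $V=\dot U$ and a prime for $d/dT$, the Euler–Lagrange equations are

$$
\begin{aligned}
U'&=xV, & V'&=n^2M/\mu-NxU,\\
M'&=\mu(3x^2+1)V-xF,\quad & F'&=NxM-\mu N(x^2-1)U .
\end{aligned}\tag{2.5}
$$

All four functions are continuous, and $M=F=0$ at $T=-h$. Along a solution, the integrand of (2.4) equals $d(FU+MV)$. No derivative of $g$ appears.

We need a Korn inequality. Define

$$
K=\int\Big[4\dot U^2+\frac{(\ddot U+NU)^2}{n^2}\Big]dt,\qquad Y=\int(\dot U^2+NU^2)\,dt,
$$

$$
\|U\|_n^2=\int\big(n^{-2}|\ddot U|^2+|\dot U|^2+n^2|U|^2\big)\,dt .
$$

Consider an interval $(t_0,t_1)$ with $U=\dot U=0$ at $t_1$, and allow any $N\in[\tfrac34n^2,n^2]$. Define $p,q>0$ by $q^2=N(N-\tfrac23n^2)$ and $p^2=\tfrac{10}3n^2-2N+2q$. Integration by parts gives

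$$
n^2\big(K-\tfrac23Y\big)=\int(\ddot U+p\dot U+qU)^2dt+\big[p\dot U^2-2(N-q)U\dot U+pqU^2\big]_{t=t_0}.
$$

Since $N/3\le q\le N$ and $p^2\ge2N$, we have $p^2q>(N-q)^2$. Hence

$$
K\ge\tfrac23Y, \tag{2.6}
$$

and $K$ is uniformly equivalent to $\|U\|_n^2$.

We shall also use localization. Suppose that $\sum\chi_j^2=1$, where the cut-offs $\chi_j$ have bounded overlap and vary on a length $\lambda\ge1/n$. By Leibniz's rule, each of the above forms at $U$ equals the sum of its values at the $\chi_jU$, up to $O((n\lambda)^{-1})\|U\|_n^2$. For $Q_n$, the constant depends on $\max\mu x$.

## 3. Bifurcation analysis

In this section the constants in $O$, $\lesssim$ and $\asymp$ depend only on $\ell$, unless stated otherwise. Define

$$
P_0(n)=\frac{(n^2-1)h^2}{3}+\frac{z(n)}{\beta h},\qquad 
z(n)=\frac{\sinh2n\ell+n\sinh2\ell}{n(\sinh^2n\ell-n^2\sinh^2\ell)} . \tag{3.1}
$$

Let $P_*=P_0(n_*)$ be the minimum over integers $n\ge2$. Since $z\asymp1/n$,

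$$
n_*\asymp1+(\beta h^3)^{-1/3},\qquad P_*\asymp n_*^2h^2\asymp h^2+\beta^{-2/3},\qquad n_*P_*\asymp h^2+\frac1{\beta h}. \tag{3.2}
$$

We consider every growth field that satisfies

$$
1\le g\le1.15,\qquad P\le2P_*,\qquad 
\eta:=h+P_*+\min\Big\{\|g-1\|_\infty,\frac1{\beta h}\Big\}\le\eta_0, \tag{3.3}
$$

where $\eta_0=\eta_0(\ell)$ is small. Two states are compared in the distance

$$
d(x,\tilde x)=\langle|x-\tilde x|\rangle+\int_0^\ell\frac{n_*|x-\tilde x|}{(1+n_*T)^3}\,dT .
$$

In the film, $x\ge B^2/b^2$ and $x\ge g^2$. These inequalities bound the added area by $O(P)$ in the substrate and in the film respectively. Thus $x=g^2(1+O(P))$ and $\int_0^\ell(x-1)\,dT\lesssim P$. Since $1.15^2<4/3$, it follows that

$$
1\le x\le\tfrac43,\qquad P\le2P_*,\qquad d(x,1)\lesssim\min\{\eta,n_*P_*\}. \tag{3.4}
$$

Only (3.4) is used in the next three steps.

**Step 1. Modes far from $n_*$ are stable.** We have $x-1/x\le7/12$ and $3x+1/x\ge4$. Together with (2.6), this gives

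$$
Q_n\ge\tfrac18K_s+\beta\Big(K_f-N\int_f(x-x^{-1})U^2dt\Big)\ge\tfrac18K_s+\beta\big(K_f-NhP\max_fU^2\big). \tag{3.5}
$$

On any interval of length $\lambda\le1/n$,

$$
n^4\lambda^3\max U^2\lesssim K. \tag{3.6}
$$

To see this, take a bump function $\psi\ge0$ of integral one on the interval. Then

$$
N\int\psi U=\int\psi(\ddot U+NU)+\int\dot\psi\dot U=O(\lambda^{-3/2}K^{1/2}),
$$

while the oscillation of $U$ is at most $(\lambda K)^{1/2}$.

Put $k=nh$. With $\lambda=\min(h,1/n)$, (3.6) gives $Nh\max_fU^2\lesssim(k^{-2}+k)K_f$. So $Q_n$ is positive when $n\ge\nu n_*$ and $k\le c/P_*$, for a large constant $\nu$ and a small constant $c$.

If $k>c/P_*$, then $k$ is large, and summing (3.6) gives $\|U\|_{n,f}^2\lesssim K_f$. Localize with two cut-offs, each vanishing near one face of the film. Inequality (2.6) and its mirror image give $K_f\ge(\tfrac23-O(1/k))Y_f$. Since $7/12<2/3$, the first bound in (3.5) is positive.

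Finally let $2\le n\le n_*/\nu$. Then $n_*$ is large, so $\beta hP\lesssim1/n_*$. We have $\max_fU^2\le2U(0)^2+hK_f$, and (3.6) gives $nU(0)^2\lesssim K_s$. The negative term in (3.5) is therefore $O(K_s/\nu)+O(P_*^2\beta K_f)$, and it is absorbed.

Thus only modes in the window $\max(2,n_*/\nu)\le n\le\nu n_*$ can be neutral or unstable.

**Step 2. An exact scalar bifurcation condition.** We let $n$ be complex, within a small multiple of $n_*$ of the window. This will give estimates for derivatives in $n$.

The substrate impedance $\mathbf Z$ is defined by $(F,M)^{\mathrm T}=-\mathbf Z(U,V)^{\mathrm T}$ at $T=0$. Appendix B proves that $\mathbf Z$ is symmetric and holomorphic in $n$. It also proves that $Z_{11}/n$, $Z_{12}$ and $nZ_{22}$ are uniformly bounded and uniformly Lipschitz in $x$ for the distance $d$. The values at $x=1$, found in Appendix A, then give

$$
Z_{11}=Nz(n)+O\big(n_*d(x,1)\big),\qquad Z_{12}=O\big(n_*^{-1}+d(x,1)\big). \tag{3.7}
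$$

In the film set $T=h(s-1)$, $V=Nhw$, $M=\beta Nh^2m$ and $F=\beta Nhf$. On $0<s<1$, system (2.5) becomes

$$
\begin{aligned}
U_{,s}&=Nh^2xw, & w_{,s}&=n^2h^2m-xU,\\
m_{,s}&=(3x^2+1)w-xf,\quad & f_{,s}&=Nh^2xm-(x^2-1)U .
\end{aligned}\tag{3.8}
$$

The conditions at $s=1$ are

$$
m+\frac{Z_{12}U}{\beta Nh^2}+\frac{Z_{22}w}{\beta h}=0,\qquad 
f+\frac{Z_{11}U}{\beta Nh}+\frac{Z_{12}w}{\beta}=0. \tag{3.9}
$$

Start from $(U,w,m,f)=(1,w_0,0,0)$. The coefficients of (3.8) differ by $O(P_*)$ in $L^1(0,1)$ from their values at $x=1$, $h=0$. Gronwall's inequality gives

$$
(U,w,m,f)=(1,\;w_0-s,\;4w_0s-2s^2,\;0)+O\big(P_*(1+|w_0|)\big).
$$

It also shows that the fundamental matrix is uniformly Lipschitz in $x$ for the $L^1(0,1)$ norm.

By (3.2), $1/(\beta hn)=O(P_*)$ and $1/(\beta Nh^2)=O(n_*h)$. The first condition in (3.9) is therefore an affine equation for $w_0$ with slope $4+O(P_*)$. Its unique solution is

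$$
w_0=\tfrac12+O(\eta'),\qquad \eta'=h+P_*+n_*h\,d(x,1)\lesssim\eta .
$$

The nonzero slope also excludes neutral modes with $U=0$ on the free surface.

Integrating the equation for $f$ shows that the left side of the second condition in (3.9) equals $\Lambda(n;x)-P$, where

$$
\Lambda=Nh^2\int_0^1\Big[xm-(x^2-1)\int_0^sxw\Big]ds+\Big[\frac{Z_{11}U}{\beta Nh}+\frac{Z_{12}w}{\beta}\Big]_{s=1}. \tag{3.10}
$$

The exact bifurcation condition is thus $P=\Lambda(n;x)$. Since $\int_0^1(2s-2s^2)\,ds=\tfrac13$,

$$
\Lambda=\frac{Nh^2}3+\frac{Z_{11}}{\beta Nh}+O(\eta'P_*)=P_0(n)+O(\eta P_*). \tag{3.11}
$$

Each term of (3.10) is a factor of size $O(P_*)$, independent of $x$, times a bounded Lipschitz function of $x$. Hence

$$
|\Lambda(n;x)-\Lambda(n;\tilde x)|\lesssim P_*\,d(x,\tilde x). \tag{3.12}
$$

**Step 3. Threshold and wavenumber.** For an integer $n$, continue the film solution into the substrate with the same $U$ and $V$ at the interface. This trial function has

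$$
Q_n=\beta Nh\,U|_{s=1}\,(\Lambda-P),\qquad U|_{s=1}>0 .
$$

So $P>\Lambda(n;x)$ implies instability. At a critical state,

$$
P=\Lambda(n_{cr};x)=\min_j\Lambda(j;x), \tag{3.13}
$$

where $j$ runs over the integers in the window.

Conversely, suppose $P<(1-c_1\eta)P_*$ with $c_1$ large. The fields $1+\sigma(x-1)$, $0\le\sigma\le1$, all satisfy (3.4). By (3.11), none of them has a neutral mode. Each $Q_n$ is positive at $\sigma=0$, so by continuity it is positive at $\sigma=1$.

Appendix A shows that $z$ is convex. Hence $\partial_n^2P_0\ge2h^2/3\asymp P_*/n_*^2$. Cauchy's estimates applied to (3.11) and (3.12) give, on the real window,

$$
\partial_n^2\Lambda\gtrsim\frac{P_*}{n_*^2},\qquad |\partial_n(\Lambda-\tilde\Lambda)|\lesssim\frac{P_*}{n_*}\,d(x,\tilde x),
$$

where $\tilde\Lambda=\Lambda(\cdot\,;\tilde x)$.

Take two critical states with wavenumbers $n<\tilde n$, and write $\Delta\Lambda(j)=\Lambda(j+1)-\Lambda(j)$. By (3.13), $\Delta\Lambda(n)\ge0\ge\Delta\tilde\Lambda(\tilde n-1)$. Therefore

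$$
(\tilde n-1-n)\frac{P_*}{n_*^2}\lesssim\Delta\Lambda(\tilde n-1)-\Delta\Lambda(n)\le\Delta(\Lambda-\tilde\Lambda)(\tilde n-1)\lesssim\frac{P_*}{n_*}\,d(x,\tilde x).
$$

The same argument compares $\Lambda$ with $P_0$. We have proved the following.

**Theorem 1.** *There are $\eta_0,c_1>0$, depending only on $\ell$, such that any measurable growth field satisfying (3.3) is stable if $P<(1-c_1\eta)P_*$ and unstable if $P>(1+c_1\eta)P_*$. A critical state has $|n_{cr}-n_*|\le1+c_1\eta n_*$. Any two critical states satisfying (3.3) obey*

$$
|P-\tilde P|\le c_1P_*\,d(x,\tilde x),\qquad |n_{cr}-\tilde n_{cr}|\le1+c_1n_*\,d(x,\tilde x). \tag{3.14}
$$

We now follow a growth history $g=1+\tau\phi(R)$ as $\tau$ increases from zero. Fix $L\ge1$ and assume

$$
0\le\phi\le1,\qquad \langle\phi+J\rangle\ge\frac1L,\qquad J(R):=\frac2{R^2}\int_R^C\phi(\rho)\rho\,d\rho . \tag{3.15}
$$

Constants may now depend on $L$. After normalization, this class contains homogeneous growth, growth of either layer alone, and both profiles of [7].

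From (2.1), $P\ge4\tau\langle\phi+J\rangle$. While $P\le2P_*$, we therefore have $\tau\lesssim P_*$ and $\eta\asymp h+\beta^{-2/3}$. Moreover,

$$
P=4\tau\langle\phi+J\rangle(1+O(P_*)),\qquad 1-a/A=\tau J(A)(1+O(P_*)).
$$

As $P$ increases continuously and the window is finite, Theorem 1 yields a first critical state.

Suppose also that $|d\phi/dT|\le L$. Then $x$ has Lipschitz constant $O(P_*)$, and $x^2=1+P$ at some point of the film. The critical states of two such profiles satisfy

$$
|x-\tilde x|\lesssim|P-\tilde P|+P_*(h+|T|),\qquad\text{so}\qquad d(x,\tilde x)\lesssim|P-\tilde P|+\frac{P_*}{n_*} .
$$

By (3.14), the term $|P-\tilde P|$ can be absorbed on the left. This leaves $d\lesssim P_*/n_*$. The integer $|n_{cr}-\tilde n_{cr}|$ is then at most $1+O(P_*)<2$. This gives our main result.

**Theorem 2.** *Let $\epsilon=h+\beta^{-2/3}$ be smaller than a constant depending only on $\ell$ and $L$. For every profile satisfying (3.15), the first bifurcation occurs at*

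$$
\tau_{cr}=\frac{P_*}{4\langle\phi+J\rangle}(1+O(\epsilon)),\qquad 
1-\frac{a_{cr}}A=\frac{\vartheta P_*}4(1+O(\epsilon)),\qquad 
\vartheta=\frac{J(A)}{\langle\phi+J\rangle}. \tag{3.16}
$$

*For any two such profiles with $|d\phi/dT|\le L$,*

$$
|n_{cr}-\tilde n_{cr}|\le1,\qquad \frac{P_{cr}}{\tilde P_{cr}}=1+O(h^2+h\beta^{-1/3}). \tag{3.17}
$$

The bound (3.17) holds even when $\beta h^3\to0$, where $n_{cr}\sim(3/\beta)^{1/3}/h\to\infty$. Without the gradient bound we still have $d\lesssim P_*$. The wrinkle numbers then differ by at most one whenever $\beta h$ is large enough, even for discontinuous profiles.

The area added before wrinkling behaves differently, since it is proportional to $\vartheta$. This factor is $O(h)$ when only the film grows and $1+O(h)$ when only the substrate grows.

As an illustration, take the parameters $A/C=0.67$, $B/C=0.7$ and $\beta=100$ of [7]. Formula (3.1) gives two nearly tied modes, $P_0(8)\approx0.1078$ and $P_0(9)\approx0.1072$. For $\phi=1-R/C$, (3.16) predicts $\tau_{cr}\approx0.0555$. The value reported in [7] is $0.05414$, with eight waves.

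For this profile, homogeneous growth and the profile $R/A-1$, we find $\vartheta\approx0.39$, $0.58$ and $0.98$. This reproduces the ordering of the critical radii in [7]. Those radii look alike because $P_*$ is small, whereas the predicted added areas differ by a factor of about $2.5$.

The neo-Hookean law is not essential here. Let each layer have energy $\frac\mu2\Phi(I_1-2)$, where $I_1$ is the sum of the squared in-plane elastic stretches, $\Phi$ is $C^3$ and $\Phi'(0)=1$. Then $\mu$ is replaced by $\mu\Phi'$ in (2.4), and the term $2\mu\Phi''(x-1/x)^2\dot U^2$ is added. These changes are Lipschitz in $x$ and of relative size $O((x-1)^2)$. The proofs of Theorems 1 and 2 therefore apply with $P=\langle\Phi'\cdot(x^2-1)\rangle$. The bound $1.15$ is replaced by a number greater than one which, like the other constants, depends on the materials.

## 4. Range of validity

We first show that the error term $1/(\beta h)$ in Theorem 1 cannot be improved. Take $\beta=h^{-3/2}$ with $h\to0$. Let $g$ be a constant on $0<T<2P_*$ and equal to one elsewhere. Then $P\sim8P_*(g^2-1)$, so $g^2\to9/8$ at the critical state.

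The band is thin compared with $1/n_*$. For interface data $(U,V)=(1,0)$, we thus have $U\to1$, $V/n\to0$ and $M\to0$ in it. Identity (B.2), with $\tilde x=1$, gives $Z_{11}-Nz\sim-2NP_*(g^4-1)$. Here $\eta'=O(h)$, so (3.11) and (3.13) yield

$$
\frac{P_{cr}}{P_*}-1\sim-\frac{17}{32\,\beta h}.
$$

Next we drop the assumption that $\beta$ is large. Constants may now depend on $\beta$ and the profile. Let $Q^\flat_n$ be (2.4) with $N$ replaced by $n^2$, which is the form for a flat body. On a half-line with a film of thickness $k/n$, define

$$
\gamma_\beta(k)=\inf_U\frac{\int\mu\,[4\dot U^2+(\ddot U+n^2U)^2/n^2]\,dt}{\int\mu\,(\dot U^2+n^2U^2)\,dt},\qquad 
1-x_\beta^{-2}=\inf_{k>0}\gamma_\beta(k).
$$

Thus $x_\beta^{-1/2}$ is the critical stretch of the uniformly compressed flat bilayer [13]. For $\beta=1$ we have Biot's value $x_1\approx3.383$, the real root of $x^3-3x^2-x-1=0$ [15]. Inequality (2.6) and the limit $k\to\infty$ give $1<x_\beta\le x_1$.

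For continuous $x$, localization and freezing of the coefficients give

$$
Q_n[U]=\sum_jQ_n^\flat[\chi_jU;\,x(t_j)]+O\big((n\lambda)^{-1}+\operatorname{osc}_\lambda x\big)\|U\|_n^2. \tag{4.1}
$$

Here $t_j\in\operatorname{supp}\chi_j$, and $\operatorname{osc}_\lambda x$ is the largest oscillation of $x$ on these supports. A piece that meets neither the free surface nor the interface is coercive for every constant $x$. Indeed, after integration by parts its integrand is

$$
\mu\big[x\ddot U^2/n^2+(x+1/x)\dot U^2+n^2U^2/x\big].
$$

Fix $\beta$, $B$, $C$ and a continuous profile $\phi\ge0$ that is not identically zero on $[B,C]$. Let $\tau_\beta$ be the value of $\tau$ at which $x=x_\beta$ on $R=B$. Assume that the uncoated tube $B<R<C$ is stable for $\tau\le\tau_\beta$. By (2.6), this holds automatically if $x\le4/3$.

Let $h\to0$. For fixed $n$, the transfer matrix of (2.5) across the film tends to the identity. The bifurcation determinant therefore tends to that of the uncoated tube. So each fixed mode remains stable slightly beyond $\tau_\beta$.

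For large $n$, use (4.1) with a small fixed $\lambda$. The piece containing the film is uniformly coercive whenever $1-x^{-2}$ stays a fixed amount below $\gamma_\beta(n\ln(b/a))$. This covers all large $n$ when $\tau$ stays a fixed amount below $\tau_\beta$.

For $\tau>\tau_\beta$, the flat form has a compactly supported negative trial function at some $k$. Rescale it to the film thickness and take $n$ to be the integer part of $k/\ln(b/a)$. Then $Q_n<0$ for small $h$. This proves:

**Theorem 3.** *For any $\beta>0$, under the assumptions above, $\tau_{cr}\to\tau_\beta$ as $h\to0$. The critical film stretch tends to $x_\beta^{-1/2}$, independently of the profile. For modes $n$ that lose stability at values of $\tau$ tending to $\tau_\beta$, the numbers $n\ln(b/a)$ form a minimizing sequence for $\gamma_\beta$.*

Finally, we show that some restriction on the profile is necessary in every tube. It is known that a uniformly growing surface layer sets its own wavelength (see, for example, [16]). A smooth gradient can do the same. Fix $A,B,C,\beta$ and take

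$$
g=1+\tau e^{-(R-A)/\delta},\qquad 0\le\tau\le1,\qquad \delta\to0. \tag{4.2}
$$

The added area and $\int(x^2-1)\,dT$ are both $O(\delta)$. By (3.6), $Q_n\ge(\min(1,\beta)-O(n\delta))K$. So the modes $n\le c/\delta$ are stable for some $c>0$.

In the variable $\sigma=(A/\delta)\ln(r/a)$, the field $x$ converges locally uniformly to a smooth function $X$. It satisfies $X(0)=(1+\tau)^2$ and $X_{,\sigma}(0)<0$. Choose $\tau=\sqrt{x_1}-1$ and use Biot's mode

$$
U=e^{-s}-\alpha e^{-qs},\qquad s=k\sigma,\qquad q=\frac1{x_1},\qquad \alpha=\frac2{1+q^2}.
$$

The flat form vanishes on this mode when $X\equiv x_1$. Expanding $X$ about zero therefore gives $Q_k^\flat=X_{,\sigma}(0)\,S+O(1/k)$, where

$$
\begin{aligned}
S&=\int_0^\infty s\big[3U_{,s}^2+U_{,ss}^2+2UU_{,ss}-q^2(U_{,s}^2+U^2)\big]ds\\
&=\frac{1-q^2}2-\frac{2\alpha q(1-q)}{1+q}+(\alpha-1)^2\approx0.456-0.591+0.704>0 .
\end{aligned}
$$

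Hence $Q_k^\flat<0$ for a large fixed $k$. This remains true after truncating $U$ and lowering $\tau$ to some $\tau_2<\sqrt{x_1}-1$. For small $\delta$, the tube is therefore unstable at $\tau_2$.

For $\tau\le\tau_2$, the field $x$ stays a fixed amount below $x_1$, and $x=1+O(\delta)$ near the interface. Take $\lambda$ in (4.1) to be a small multiple of $\delta$. Every piece is then coercive, so the modes $n\ge c'/\delta$ are stable for some $c'$. We conclude:

**Theorem 4.** *For every $A<B<C$ and every $\beta>0$, the first bifurcation under the growth (4.2) satisfies, as $\delta\to0$,*

$$
n_{cr}\asymp\delta^{-1},\qquad A-a_{cr}=O(\delta),\qquad \max g<1.84 .
$$

Here the decay length of the growth sets the wavelength, whatever the film thickness and modulus ratio.

## 5. Post-buckling evolution

We return to the full energy (2.3). Let $h\to0$ with $\beta h^3\to\kappa\in(0,\infty)$. Allow any measurable growth with $0\le g-1\lesssim h^2$ whose basic interface pressure $\beta hP$ tends to a limit $\Pi$. Put $\Pi_n=\kappa N/3+z(n)$. Assume that its minimum $\Pi_*$ is attained at a single integer $n_*$, which excludes only a discrete set of $\kappa$. Scale lengths so that $b=1$, and extend $\mathbf u$ by zero beyond the wall.

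We follow the method of Friesecke, James and Müller [17,18]. Their rigidity theorem states that, on a bounded Lipschitz domain,

$$
\min_{\mathbf R\in SO(2)}\int|\nabla\mathbf y-\mathbf R|^2\lesssim\int\operatorname{dist}^2(\nabla\mathbf y,SO(2)).
$$

The constant is invariant under scaling and uniform under controlled bi-Lipschitz changes of the domain. In our setting, $\operatorname{dist}^2(\nabla\mathbf y,SO(2))\le D$.

**Compactness.** Write $\mathcal D_f$ and $\mathcal D_s$ for the integrals of $D$ over the layers. Rigidity and the fixed wall give $\int_s|\nabla\mathbf u|^2\lesssim\mathcal D_s$. The substrate part of the last term in (2.3) is thus $O(h^2\mathcal D_s)$.

In the film we use $|\mathbf y_{,\theta}|^2/r^2-1\le D+\sqrt D$. Young's inequality then gives

$$
2\mathcal E\ge\tfrac12(\beta\mathcal D_f+\mathcal D_s)-O(h^2).
$$

So deformations with $\mathcal E\le o(h^2)$ have $\mathcal D_s\lesssim h^2$ and $\mathcal D_f\lesssim h^5$. Along a subsequence, $\mathbf u/h$ converges weakly in $H^1$ of the substrate to a field $\mathbf v$. This field is divergence-free, because $\operatorname{div}\mathbf u=-\det\nabla\mathbf u$.

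Apply rigidity on overlapping film sectors of size $h$, and smooth the rotations as in [18]. This gives a rotation field $\mathbf R(\theta)$ with

$$
\int_f|\nabla\mathbf y-\mathbf R|^2\lesssim h^5,\qquad \oint|\mathbf R_{,\theta}|^2d\theta\lesssim h^2 .
$$

The film is therefore within $O(h)$ of a rigid motion. Its displacement on the interface is $O(h)$ in $L^2$, so $\mathbf R=\mathbf I+O(h)$. After passing to a subsequence, the angle of $\mathbf R$ divided by $h$ converges weakly in $H^1$, and uniformly, to some $\omega$.

It follows that $\mathbf v_{,\theta}=-\omega\mathbf e_r$ on $r=1$. Also $\mathcal I/h^2$ converges, in the mean over the film, to the value $\mathcal I_0$ of $\mathcal I$ for the trace of $\mathbf v$.

Let $U_n$ be the Fourier amplitudes of the radial component of this trace. The relation for $\mathbf v_{,\theta}$ says that $V=0$ at the interface in each mode, and it gives

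$$
\mathcal I_0=\pi\sum NU_n^2,\qquad \oint\omega_{,\theta}^2\,d\theta=\pi\sum N^2U_n^2 .
$$

**Lower bound.** Let $r_m=(a+b)/2$ and $s=(r-r_m)/(b-a)$. Write $\nabla\mathbf y=\mathbf R(\mathbf I+h^2\mathbf E_h)$ in the film. Then $\mathbf E_h$ has a weak limit $\mathbf E$ in $L^2(ds\,d\theta)$, and incompressibility gives $\operatorname{tr}\mathbf E=0$.

Divide the identity $\mathbf y_{,\theta r}=\mathbf y_{,r\theta}$ by $h$ and pass to the limit in distributions. This gives $\partial_sE_{\theta\theta}=\omega_{,\theta}$, so $E_{\theta\theta}=e(\theta)+s\,\omega_{,\theta}$. The first expression for $\mathcal I$ gives $2\oint e\,d\theta=\mathcal I_0$. By lower semicontinuity and the Cauchy–Schwarz inequality,

$$
\liminf\frac{\mathcal D_f}{h^5}\ge4\iint E_{\theta\theta}^2\,ds\,d\theta\ge\frac{\mathcal I_0^2}{2\pi}+\frac13\oint\omega_{,\theta}^2\,d\theta . \tag{5.1}
$$

By (A.1), $\liminf\mathcal D_s/h^2\ge\pi\sum Nz(n)U_n^2$. The last term of (2.3), divided by $h^2$, tends to $-\Pi\mathcal I_0$. Altogether,

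$$
\liminf\frac{2\mathcal E}{\pi h^2}\ge\sum_{n\ge2}N(\Pi_n-\Pi)U_n^2+\frac\kappa2\Big(\sum_{n\ge2}NU_n^2\Big)^2. \tag{5.2}
$$

The right side is least exactly when only the mode $n_*$ is present and $\kappa NU_{n_*}^2=(\Pi-\Pi_*)_+$. Modes $0$ and $1$ would only add substrate energy.

**Attainment.** Let $\mathbf v$ be the smooth substrate solution for this single mode. The curve $r_m\mathbf e_r+h\mathbf v(1,\theta)$ has speed $r_m+O(h^2)$ and encloses the area $\pi r_m^2+O(h^2)$.

A reparametrization and a dilation, both of size $O(h^2)$, turn it into a curve $\boldsymbol\Gamma$ of constant speed $\varsigma$ that encloses exactly $\pi r_m^2$. Then $\varsigma^2-r_m^2=h^2\mathcal I_0/(2\pi)+O(h^3)$. The outward normal $\mathbf n$ of this curve has angle $\psi=\theta+h\omega+O(h^2)$. In the film define

$$
\mathbf y=\boldsymbol\Gamma+\zeta\mathbf n,\qquad 2\varsigma\zeta+\psi_{,\theta}\zeta^2=r^2-r_m^2,
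$$

taking the small root $\zeta$. This map preserves area exactly, and its shear $\zeta_{,\theta}/r$ is $O(h^3)$. Its squared tangential stretch is

$$
\frac{\varsigma^2+\psi_{,\theta}(r^2-r_m^2)}{r^2}=1+h^2\Big(\frac{\mathcal I_0}{2\pi}+2s\,\omega_{,\theta}\Big)+O(h^3).
$$

It therefore attains (5.1).

On the interface, $\mathbf u=h\mathbf v+O(h^2)$ in every $C^j$ norm. Extend this expansion smoothly into the substrate. The resulting Jacobian is $1+O(h^2)$ and has mean one.

By Dacorogna and Moser [19], a function of mean one that is close to one in $C^{0,1/2}$ is the Jacobian of a diffeomorphism fixing the boundary. That diffeomorphism is proportionally close to the identity in $C^{1,1/2}$. Composition with its inverse restores incompressibility and changes $\nabla\mathbf y$ by $O(h^2)$. So the minimum in (5.2) is attained, and we obtain:

**Theorem 5.** *Under the assumptions of this section, the infimum over all area-preserving $H^1$ deformations fixing the wall satisfies*

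$$
h^{-2}\inf\mathcal E\to-\frac{\pi(\Pi-\Pi_*)_+^2}{4\kappa}.
$$

*Every family of deformations with energy within $o(h^2)$ of the infimum has, for suitable phases $\theta_h$, the radial interface displacement*

$$
\frac{u_r}{b}=h\sqrt{\frac{(\Pi-\Pi_*)_+}{\kappa(n_*^2-1)}}\;\cos n_*(\theta-\theta_h)+o(h)\quad\text{in }L^2 .
$$

Growth enters this limit only through $\Pi$. At any fixed multiple of the threshold, no growth gradient in this class changes the pattern of least energy.

## 6. Conclusion

For a thin stiff lining, homogeneous growth predicts the number of wrinkles to within one for every profile of bounded gradient. It predicts the critical interface pressure to relative accuracy $O(h^2+h\beta^{-1/3})$. It does not predict how much tissue must grow, which is given instead by (3.16). For any modulus ratio, the profile drops out of the critical stretch in the thin-layer limit, provided the uncoated tube remains stable. Sufficiently steep growth defeats the approximation in every tube.

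The constants in Theorems 1 and 2 have not been evaluated. The post-buckling theorem concerns strains of order $h^2$. The period doubling at finite strain computed in [7] lies outside that range, and its dependence on the profile is not settled here.

## Appendix A. The stress-free substrate

For $x=1$, system (2.5) has exponents $\pm(n\pm1)$. With $\xi=\ell-T$, the solutions clamped at the wall are spanned by

$$
G=n\cosh n\xi\sinh\xi-\sinh n\xi\cosh\xi,\qquad G_1=N\sinh n\xi\sinh\xi,
$$

where $G_j=d^jG/d\xi^j$. Direct differentiation gives

$$
GG_2-G_1^2=-N(\sinh^2n\xi-n^2\sinh^2\xi),\qquad 
G_2^2-G_1G_3=N^2(\sinh^2n\xi+n^2\sinh^2\xi).
$$

For interface data $(U,V)=(1,0)$, we have at $\xi=\ell$

$$
U_{,\xi\xi}=\frac{G_2^2-G_1G_3}{GG_2-G_1^2},\qquad 
U_{,\xi\xi\xi}=\frac{(G_2^2-G_1G_3)_{,\xi}}{GG_2-G_1^2}.
$$

There $M=(U_{,\xi\xi}+N)/n^2$ and $F=U_{,\xi\xi\xi}/n^2$. Hence

$$
Z_{11}=Nz(n),\qquad Z_{12}=\frac{2N\sinh^2\ell}{\sinh^2n\ell-n^2\sinh^2\ell}. \tag{A.1}
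$$

To prove that $z$ is convex for $n>1$, put $\Psi(y)=\sinh^2y/y^2$ and write

$$
z=\Big(\frac{2\coth n\ell}{n}+\frac{\sinh2\ell}{\sinh^2n\ell}\Big)\Big(1+\frac{\Psi(\ell)}{\Psi(n\ell)-\Psi(\ell)}\Big).
$$

Both factors are positive and decreasing, and the first is convex. It remains to show that the second is convex. As $\Psi(\ell)\ge1$, it suffices to prove $2\Psi_{,y}^2\ge(\Psi-1)\Psi_{,yy}$.

We have $\Psi=\sum a_jy^{2j}$ with $a_j=2^{2j+1}/(2j+2)!$. For $m\ge2$, the coefficient of $y^{2m-2}$ in the difference of the two sides is

$$
\sum_{i+j=m,\ i,j\ge1}a_ia_j\big[m^2+m-3(i-j)^2\big].
$$

The weights $a_ia_j$ are proportional to $\binom{2m+4}{2i+2}$. Over all even lower indices, the binomial mean of $(i-j)^2$ is $(m+2)/2$. Restricting to $i,j\ge1$ removes the largest values and lowers this mean. Since $m^2+m\ge3(m+2)/2$ for $m\ge2$, every coefficient is nonnegative.

## Appendix B. The impedance of an arbitrarily grown substrate

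Let $1\le x\le4/3$ and let $n_0\ge2$ be real. By (2.6), the substrate form is uniformly coercive in $\|\cdot\|_{n_0}$ on every interval $(T,\ell)$.

For complex $n$ with $|n-n_0|\le cn_0$, its coefficients change by a relative amount $O(c)$. For small $c$, the real part of the corresponding sesquilinear form therefore remains coercive. By the Lax–Milgram lemma, prescribed values of $U$ and $V$ at the left end determine a unique solution, which is holomorphic in $n$.

Take interface data with $|U|+|V|/n_0\le1$. Let $\mathcal N(T)$ be the part of $\|U\|_{n_0}^2$ lying in $(T,\ell)$. We use the energy-decay argument of Toupin [20]. For $T\le\ell/2$, compare the solution with a cut-off extension of its data at $T$ over a length $\asymp1/n_0$. This gives

$$
\mathcal N(T)\lesssim n_0|U(T)|^2+\frac{|V(T)|^2}{n_0}\lesssim-\frac{\mathcal N'(T)}{n_0} .
$$

Since $\mathcal N$ is decreasing, $\mathcal N(T)\lesssim n_0e^{-2c_2n_0T}$ throughout the substrate, for some $c_2>0$.

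This bounds the mean squares of $U$, $V/n_0$ and $M$ on intervals of length $\asymp1/n_0$. On such an interval, the equation for $F'$ bounds the oscillation of $F/n_0$. Testing the equation for $M'$ against a bump function bounds a weighted mean of $F/n_0$. System (2.5) then gives the pointwise estimate

$$
|U|+|V|/n_0+|M|+|F|/n_0\lesssim e^{-c_2n_0T}. \tag{B.1}
$$

In particular, $Z_{11}/n$, $Z_{12}$ and $nZ_{22}$ are bounded.

Now take solutions for two fields $x$ and $\tilde x$, with interface data $\mathbf c=(U,V)^{\mathrm T}$ and $\tilde{\mathbf c}$. Differentiate $F\tilde U+M\tilde V-\tilde FU-\tilde MV$ using (2.5), and integrate over the substrate. For $x=\tilde x$, this shows that $\mathbf Z$ is symmetric. In general it gives

$$
\tilde{\mathbf c}^{\mathrm T}(\mathbf Z-\tilde{\mathbf Z})\mathbf c=\int_0^\ell(x-\tilde x)\Big[N(M\tilde U+\tilde MU)-F\tilde V-\tilde FV+(x+\tilde x)(3V\tilde V-NU\tilde U)\Big]dT. \tag{B.2}
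$$

By (B.1), the bracket is $O(n_0^2e^{-2c_2n_0T})$. Choose the data from $(1,0)$ and $(0,n_0)$, with $n_0\asymp n_*$. Then $Z_{11}/n$, $Z_{12}$ and $nZ_{22}$ each change by $O(d(x,\tilde x))$, as claimed.
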